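\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sM}{\mathfrak M}
\newcommand{\sN}{\mathfrak N}
\newcommand{\sL}{\mathfrak L}
\newcommand{\sC}{\mathfrak C}
\newcommand{\sD}{\mathfrak D}
\newcommand{\sR}{\mathfrak R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\uphar}{\upharpoonright}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
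\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions with an arbitrary negative index]
{Completion and extension of operators with an arbitrary negative index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baidiuk and Hassi carried M.G.~Kre\u{\i}n's descriptions of contractive and of
nonnegative selfadjoint extensions over to a finite negative index, under a
minimality condition. Here both problems are solved without that condition and
for every value of the index. Let $T_1$ be a bounded symmetric operator in a
Kre\u{\i}n space whose defect form has $\kappa<\infty$ negative squares. The
indices of its bounded selfadjoint extensions are exactly the numbers from
$\kappa+d$ to $\kappa+n$, where $n$ is the codimension of $\dom T_1$ and $d$ is
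the codimension of the sum of the domains of two extreme extensions. In Hilbert
and Pontryagin spaces the possible pairs of negative indices of $I+T$ and $I-T$
are determined by six linear inequalities.

For a semibounded relation, with no finiteness or spectral gap assumption, the
negative directions added by a selfadjoint extension are counted by a Schur
complement. The extensions which add none correspond to an interval of boundary
parameters if and only if a range inclusion of Shmul'yan type holds.
\end{abstract}

\maketitle

\section{Introduction}

In 1947 M.G.~Kre\u{\i}n \cite{Kr} showed that the nonnegative selfadjoint
extensions $\wt A$ of a nonnegative operator $A$ fill an interval
\begin{equation}\label{interval}
 A_K\le \wt A\le A_F,
\end{equation}
whose endpoints are the Kre\u{\i}n--von Neumann and the Friedrichs extension.
In the bounded version of this theorem the selfadjoint contractive extensions
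of a Hermitian contraction $T_1$ fill an interval $T_m\le T\le T_M$. A proof
which covers linear relations and rests on Shmul'yan's completion theorem
\cite{Sh} can be found in \cite{HMS}.

D.~Baidiuk and S.~Hassi \cite{BH} admitted finitely many negative squares. Let
$T_{11}$ be the compression of $T_1$ to its domain. They proved in
\cite[Theorem~5.2]{BH} that if
\begin{equation}\label{minimal}
 \nu_-(I-T_{11}^2)=\nu_-(I-T_1^*T_1)<\infty,
\end{equation}
then the selfadjoint extensions $T$ for which $\nu_-(I-T^2)$ has this same value
again fill an interval. In \cite[Theorem~6.5]{BH} they obtained
\eqref{interval} for the extensions with $\nu_-(\wt A)=\nu_-(A)$ when the Cayley
transform of $A$ satisfies \eqref{minimal}. The bounded result was extended to
Pontryagin spaces, under the analogous condition, in \cite[Theorem~5.7]{Ba}.
These theorems do not cover the failure of \eqref{minimal}, extensions of larger
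index, or an infinite index. The last case appears in \cite{BH} only for the
completion problem, and only in the presence of a spectral gap.

Several other works are close to these questions. Counting negative eigenvalues
by means of a boundary parameter goes back to Kre\u{\i}n and Birman \cite{Bi}.
It was developed in terms of Weyl functions by Derkach and Malamud \cite{DM},
and by Derkach \cite{De} for operators with negative squares in Kre\u{\i}n
spaces. For finite defect numbers, and below the essential spectrum, the count
is expressed by a Duistermaat index in \cite{BCLS}. For a finite index, the
counting formula in Section~\ref{sec4} is a variant of these results.
Constantinescu and Gheondea studied index preserving liftings in Hilbert spaces
\cite{CG92} and the minimal signature of tridiagonal completions \cite{CG94}.
According to \cite{BH}, the Hermitian index preserving problem is also the
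subject of an unpublished manuscript of Langer and Textorius. We have not seen
that manuscript, and we claim no priority for the Hilbert space case of the
solvability criterion $d=0$ below.

The present paper treats all three cases left out above. Section~\ref{sec2}
contains the tool, an inertia formula for block forms which needs neither a
range inclusion nor a gap. In Section~\ref{sec3} it is used to find all pairs of
negative indices of $I+T$ and $I-T$ in a Hilbert or Pontryagin space, together
with the extensions $T$ which realize them (Theorem~\ref{hexagon}). It turns out
that \eqref{minimal} holds exactly when the index preserving extensions form a
nonempty bounded set.

Section~\ref{sec4} deals with an arbitrary closed semibounded relation $A$. A
relative index takes the place of $\nu_-(\wt A)-\nu_-(A)$ and is computed for
every selfadjoint extension (Theorem~\ref{indexthm}). The extensions of relative
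index zero correspond to an interval of boundary parameters if and only if
\[
 E_-\ker(A^*+a)\subset\ran|A_F|^{1/2},
\]
where $E_-$ is the negative spectral projection of $A_F$ and $a$ is large
(Theorem~\ref{Kreinthm}). This inclusion is automatic when $\nu_-(A)<\infty$.

In Section~\ref{sec5} the bounded problem is solved in an arbitrary Kre\u{\i}n
space. Let $\kappa<\infty$ be the negative index of $[f,f]-[T_1f,T_1f]$. The
extreme extensions $T_m$ and $T_M$ always exist as relations, and the indices of
the bounded selfadjoint extensions are exactly the numbers $\wt\kappa$ with
\[
 \kappa+\codim(\dom T_m+\dom T_M)\le\wt\kappa\le\kappa+\codim\dom T_1;
\]
see Theorem~\ref{Kreinspace}. To our knowledge Theorems~\ref{hexagon},
\ref{Kreinthm} and~\ref{Kreinspace} are new in this generality.

\section{Completion of block operators with an arbitrary index}\label{sec2}

\subsection{Negative indices and forms}

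Dimensions and codimensions are algebraic and take values in
$\{0,1,2,\dots,\infty\}$. For a function $\varphi:V\to[-\infty,\infty]$ on a
linear space, with $\varphi[0]=0$, let $\nu_-(\varphi)$ be the supremum of the
dimensions of the finite-dimensional subspaces $\sL$ such that $\varphi<0$ on
$\sL\setminus\{0\}$. This number does not change if $\varphi$ is composed with a
linear surjection onto $V$. For a symmetric relation $A$, with elements
$\wh f=\{f,f'\}$, the index $\nu_-(A)$ is that of the form $(f',f)$. The lower
bound of $A$ is denoted by $\mu(A)$, and semibounded means semibounded from
below.

The following standard facts will be used; see \cite[Chapter~5]{BHS}.
Semibounded selfadjoint relations $H$ correspond bijectively to closed
semibounded forms $\ft_H$, and $\dom H$ is a core of $\ft_H$. Such a form,
extended by $+\infty$ outside its domain, is lower semicontinuous. The
inequality $H_1\le H_2$ means $\ft_{H_1}\le\ft_{H_2}$. It is equivalent to
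$(H_2+a)^{-1}\le(H_1+a)^{-1}$ for any $a>-\mu(H_1),-\mu(H_2)$, and for
nonnegative relations to $H_2^{-1}\le H_1^{-1}$. By the core property and lower
semicontinuity, a selfadjoint relation $H$ satisfies
\begin{equation}\label{order}
 (h',h)\ge\ft_{H_1}[h]\ \text{ for all }\wh h\in H
 \quad\Longleftrightarrow\quad H\text{ is semibounded and }H\ge H_1 .
\end{equation}
The Friedrichs extension $A_F$ of a semibounded relation $A$ corresponds to the
closure of the form of $A$. It is the largest semibounded selfadjoint extension.

\begin{lemma}\label{inflemma}
Let $\fq$ be a Hermitian form on $V$ which is nonnegative on a subspace $P$.
Then $\varphi[v]=\inf_{u\in P}\fq[v+u]$ satisfies $\nu_-(\varphi)=\nu_-(\fq)$.
\end{lemma}

\begin{proof}
Since $\varphi\le\fq$, one has $\nu_-(\varphi)\ge\nu_-(\fq)$. Let $\sL$ be
finite-dimensional with $\varphi<0$ on $\sL\setminus\{0\}$. An inequality
$\fq[v+u]<0$ persists when $v$ varies slightly in $\sL$. By compactness of the
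unit sphere of $\sL$ there is therefore a finite-dimensional $P_0\subset P$ such
that $v+P_0$ contains a negative vector for every $v\in\sL\setminus\{0\}$.
Enlarge $P_0$ to a maximal nonnegative subspace $P_1$ of $\sL+P_0$. Then
$P_1\cap\sL=\{0\}$. The codimension of $P_1$ is the negative index of $\fq$ on
$\sL+P_0$, so $\nu_-(\fq)\ge\dim\sL$.
\end{proof}

Let $H$ be a semibounded selfadjoint relation in a Hilbert space $\sH$, with
closed form $\ft$, and let $E$ be the spectral measure of its operator part. Put
$E_-=E((-\infty,0))$, $E_+=E([0,\infty))$ and $\sM=\ran E_-\subset\dom H$. With
$1/0=\infty$, define for $g\in\sH$
\begin{equation}\label{spm}
\begin{split}
 s_-[g]&=\int_{(-\infty,0)}\frac{d\|E_tg\|^2}{|t|}
   =\sup_{m\in\sM}\{2\RE(g,m)+\ft[m]\},\\
 s_+[g]&=\int_{[0,\infty)}\frac{d\|E_tg\|^2}{t}
   =\sup_{u\in E_+\dom\ft}\{2\RE(g,u)-\ft[u]\}.
\end{split}
\end{equation}
These functions are lower semicontinuous. Both are finite precisely on
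$\sR=\ran|H|^{1/2}$, a space which contains $\mul H$. Set
\[
 s[g]=s_+[g]-s_-[g]\ \text{ if }s_-[g]<\infty,\qquad
 s[g]=-\infty\ \text{ otherwise}.
\]
On $\sR$ this is a Hermitian form. By the spectral theorem $\ran H\subset\sR$ and
\begin{equation}\label{sid}
 s[u',g]=(u,g),\qquad \{u,u'\}\in H,\quad g\in\sR.
\end{equation}
If $(-\delta,0)\subset\rho(H)$ for some $\delta>0$, in particular if
$\nu_-(H)<\infty$, then $s_-$ is bounded and $s$ is the closed semibounded form
of $H^{-1}$.

\subsection{The inertia formula}

Let $\fx$ be a Hermitian form on a linear space $V$ and let $b:V\to\sH$ be
linear. On $\dom\ft\oplus V$ consider
\[
 \fq[u\oplus v]=\ft[u]+2\RE(bv,u)+\fx[v],\qquad
 \fq^{\sM}[w]=\sup_{m\in\sM}\fq[w+m].
\]
If $\fq^{\sM}<0$ on $\sL\setminus\{0\}$, then $\sM+\sL$ is a direct sum and is
$\fq$-negative. Thus $\nu_-(\fq^{\sM})$ counts negative directions which are new
in comparison with $H$.

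\begin{theorem}\label{schur}
For every core $\sC$ of $\ft$,
\begin{equation}\label{schur1}
 \nu_-(\fq^{\sM}\uphar\sC\oplus V)=\nu_-(\fx-s\circ b).
\end{equation}
If $\nu_-(H)<\infty$, then also
\begin{equation}\label{schur2}
 \nu_-(\fq\uphar\sC\oplus V)=\nu_-(H)+\nu_-(\fx-s\circ b).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{spm},
\[
 \fq^{\sM}[u\oplus v]=\ft[E_+u]+2\RE(bv,E_+u)+\fx[v]+s_-[bv].
\]
Let $V_0=\{v:s_-[bv]<\infty\}$. Both functions in \eqref{schur1} equal $+\infty$
when $v\notin V_0$, so $V$ may be replaced by $V_0$. Then $\fq^{\sM}$ is a
Hermitian form which is nonnegative on $\sC$. Since $E_+\sC$ is dense in
$E_+\dom\ft$ in the form norm, the infimum of $\fq^{\sM}[u\oplus v]$ over
$u\in\sC$ is $\fx[v]+s_-[bv]-s_+[bv]$. Lemma~\ref{inflemma} gives
\eqref{schur1}.

Let $\dim\sM=\nu_-(H)<\infty$. Then $\dom\ft\oplus V$ is the direct sum of $\sM$
and its $\fq$-orthogonal companion, and $\fq^{\sM}[w]$ is the value of $\fq$ at
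the second component of $w$. Hence $\nu_-(\fq)=\dim\sM+\nu_-(\fq^{\sM})$, which
proves \eqref{schur2} for $\sC=\dom\ft$. A negative definite Gram matrix of
finitely many vectors remains so when their first components are approximated in
the form norm. Therefore the left side of \eqref{schur2} is the same for all
cores.
\end{proof}

\begin{corollary}\label{blockcor}
Let $\left(\begin{smallmatrix}H&b\\ b^*&X\end{smallmatrix}\right)$ be a bounded
selfadjoint block operator with $\nu_-(H)<\infty$, and let
$D=\{v:bv\in\ran|H|^{1/2}\}$. Then
\[
 \nu_-\begin{pmatrix}H&b\\ b^*&X\end{pmatrix}
 =\nu_-(H)+\codim D+\nu_-\bigl((X-s\circ b)\uphar D\bigr).
\]
If $\codim D<\infty$, then $D$ is closed and $s\circ b$ is bounded on $D$.
\end{corollary}

\begin{proof}
The function $(Xv,v)-s[bv]$ equals $-\infty$ outside $D$. It is thus negative on
$\sL\setminus\{0\}$ if and only if it is negative on
$(\sL\cap D)\setminus\{0\}$, and the formula follows from \eqref{schur2}. The
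operator $S=|H|^{[-1/2]}b$, formed with the Moore--Penrose inverse, is closed
and has domain $D$. So $D$ is an operator range, and an operator range of finite
codimension is closed \cite{FW}. Then $S$ is bounded, and
$s[bv]=(\sign(H)Sv,Sv)$.
\end{proof}

Corollary~\ref{blockcor} contains Theorem~2.1 and Proposition~3.5 of \cite{BH},
where $D$ is the whole space. For matrices it is a known form of the inertia law
\cite{Ma}. When $D$ is the whole space, a min-max description of the indefinite
Schur complement was given in \cite{CMM}; the proof of Theorem~\ref{schur} uses
the same order of taking a supremum and an infimum.

\section{Extensions of quasi-contractions with prescribed negative indices}
\label{sec3}

Let $J=J^*=J^{-1}$ in $\sH$, put $[f,g]=(Jf,g)$, and write
$\nu_-[K]=\nu_-(JK)$. Let $T_1:\sH_1\to\sH$ be a bounded operator on a closed
subspace $\sH_1$, symmetric with respect to $[\cdot,\cdot]$. The subspace $\sH_1$
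may be degenerate. Put $\sH_2=\sH\ominus\sH_1$ and $n=\dim\sH_2$. The operator
$T_1$ is a \emph{quasi-contraction} if
\begin{equation}\label{kappa}
 \kappa:=\nu_-\bigl(f\mapsto[f,f]-[T_1f,T_1f]\bigr)<\infty .
\end{equation}
An \emph{extension} of $T_1$ will always be a bounded operator $T\supset T_1$ on
$\sH$ such that $JT$ is selfadjoint.

In this section $\kappa_J:=\nu_-(J)<\infty$. Let $P_1,P_2$ be the orthogonal
projections onto $\sH_1,\sH_2$. The extensions are parametrized by the bounded
selfadjoint operators $X$ in $\sH_2$ through
\[
 J(I\pm T)=\begin{pmatrix}H_\pm&b_\pm\\ b_\pm^*&P_2J\uphar\sH_2\pm X\end{pmatrix},
 \quad H_\pm=P_1J(I\pm T_1),\quad b_\pm^*=P_2J(I\pm T_1).
\]
Define
\[
 k_\pm=\nu_-(H_\pm),\qquad
 D_\pm=\{h\in\sH_2:\,b_\pm h\in\ran|H_\pm|^{1/2}\},\qquad
 d=\codim(D_++D_-),
\]
with codimensions taken in $\sH_2$. On $D_\pm$ let $\sigma_\pm[h]=s[b_\pm h]$,
where $s$ is formed with $H=H_\pm$, and let
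\[
 \fy_\pm[h]=[h,h]\pm(Xh,h)-\sigma_\pm[h].
\]

\begin{theorem}\label{hexagon}
Let $T_1$ be a quasi-contraction in a Pontryagin space. Then $p_0=k_++\codim D_+$
and $q_0=k_-+\codim D_-$ are finite, and every extension $T$ satisfies
\begin{gather}
 \nu_-[I+T]=p_0+\nu_-(\fy_+),\qquad \nu_-[I-T]=q_0+\nu_-(\fy_-),\label{pq}\\
 \nu_-[I+T]+\nu_-[I-T]=\kappa_J+\nu_-[I-T^2].\label{sum}
\end{gather}
For integers $p,q$ there is an extension with $\nu_-[I+T]=p$ and $\nu_-[I-T]=q$
if and only if
\begin{equation}\label{six}
 p_0\le p\le k_++n,\qquad q_0\le q\le k_-+n,\qquad
 \kappa+d\le p+q-\kappa_J\le\kappa+n .
\end{equation}
\end{theorem}

\begin{proof}
For any extension $T$ and $f,g\in\sH$,
\begin{multline*}
 [(I+T)(g+f),g+f]+[(I-T)(g-f),g-f]\\
 =2[g+Tf,g+Tf]+2([f,f]-[Tf,Tf]).
\end{multline*}
Comparing negative indices gives \eqref{sum}. Now restrict $f$ to $\sH_1$. The
right side then has index $\kappa_J+\kappa$. The vectors $g+f$ and $g-f$ are
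arbitrary except that they have the same component $h\in\sH_2$. So the left side
is the form of a block operator with corner $H_+\oplus H_-$, off-diagonal entry
$h\mapsto b_+h\oplus b_-h$, and second diagonal form $2[h,h]$. In particular
$k_\pm<\infty$, and Corollary~\ref{blockcor} gives
\begin{equation}\label{count}
 \kappa_J+\kappa=k_++k_-+\codim D_0+r .
\end{equation}
Here $D_0=D_+\cap D_-$, and $r$ is the negative index of the form
\[
 \fg[h]=2[h,h]-\sigma_+[h]-\sigma_-[h],\qquad h\in D_0.
\]
Hence $D_0$ and $D_\pm$ are closed and of finite codimension, the forms
$\sigma_\pm$ are bounded, and \eqref{pq} follows from the same corollary. Put
$D_\pm'=D_\pm\ominus D_0$, $\alpha_\pm=\dim D_\pm'$ and $m=\dim D_0$. Then
$\codim D_\pm=\alpha_\mp+d$ and $\codim D_0=\alpha_++\alpha_-+d$, so that
\eqref{count} reads
\begin{equation}\label{count2}
 p_0+q_0+r=\kappa_J+\kappa+d .
\end{equation}

Since $\fy_++\fy_-=\fg$ on $D_0$, one has $\nu_-(\fy_+)+\nu_-(\fy_-)\ge r$.
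With \eqref{pq} and \eqref{count2} this proves the lower bounds in \eqref{six}.
The upper bounds hold because restriction to $\sH_1$ lowers a negative index by
at most $n$.

For the converse, observe first that every pair of bounded Hermitian forms
$\fy_\pm$ on $D_\pm$ with $\fy_++\fy_-=\fg$ on $D_0$ comes from some $X$.
Indeed, the resulting prescriptions for $(Xh,h)$ on $D_+$ and on $D_-$ agree on
$D_0$. They therefore define a bounded Hermitian form on
$\sH_2=D_0\dotplus D_+'\dotplus D_-'\dotplus D''$, where $D''$ is any complement
of $D_++D_-$, once the remaining blocks are set equal to zero.

With $i=p-p_0$ and $j=q-q_0$ the inequalities \eqref{six} become
\[
 0\le i\le m+\alpha_+,\qquad 0\le j\le m+\alpha_-,\qquad
 r\le i+j\le r+m+\alpha_++\alpha_- .
\]
Write $i=i_1+i_2+i_3$, where $i_1=\min\{i,r\}$ and
$i_2=\min\{i-i_1,\alpha_+\}$, so that $i_3=\max\{i-r-\alpha_+,0\}$. Split $j$ in
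the same way, using $\alpha_-$. Then $i_1+j_1\ge r$. Also $i_3+j_3\le m-r$: this
follows from the upper bound on $i+j$ if both terms are positive, and from the
separate upper bounds otherwise.

Let $G$ be the operator of $\fg$ in $D_0$ and write $D_0=N\oplus N'$, where $N$
is the $r$-dimensional negative spectral subspace of $G$. Choose $\fy_\pm$ block
diagonal with respect to $D_\pm=N\oplus N'\oplus D'_\pm$, as follows.
\begin{itemize}
\item On $N$ use an eigenbasis of $G$. Assign $r-j_1$ of the eigenvalues to
$\fy_+$ alone, assign $r-i_1$ of them to $\fy_-$ alone, and divide each of the
other $i_1+j_1-r$ equally. This gives the indices $i_1$ and $j_1$.
\item On $D'_+$ and $D'_-$ take any forms with indices $i_2$ and $j_2$.
\item On $N'$, where $G\ge0$, take mutually orthogonal projections $P,Q$ of
ranks $i_3,j_3$ and a number $t>\|G\|$. The operators $t(Q-P)$ and $G+t(P-Q)$
have sum $G$ and indices $i_3$ and $j_3$.
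\end{itemize}
Then $\nu_-(\fy_+)=i$ and $\nu_-(\fy_-)=j$, as required.
\end{proof}

\begin{corollary}\label{mincor}
The least value of $\nu_-[I-T^2]$ is $\kappa+d$. In particular, extensions with
$\nu_-[I-T^2]=\kappa$ exist if and only if $D_++D_-=\sH_2$. They form a nonempty
norm bounded set if and only if $k_++k_-=\kappa_J+\kappa$.
\end{corollary}

\begin{proof}
The choice $i=r$, $j=0$ attains the lower bound. By \eqref{count} the last
condition means that $D_0=\sH_2$ and $r=0$. In that case the solutions are given
by $0\le\fy_+\le\fg$, and they form a nonempty bounded set. Suppose instead that
$d=0$ and $r+\alpha_++\alpha_->0$. Let $\fy_+$ be given by $-tI$ on $N$ and by
$G$ on $N'$, and let $\fy_\pm$ be given by $tI$ on $D'_\pm$. For $t>\|G\|$ the
indices of $\fy_+$ and $\fy_-$ are $r$ and $0$. These solutions are unbounded as
$t\to\infty$.
\end{proof}

For $J=I$ the last condition in Corollary~\ref{mincor} is \eqref{minimal}. For
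$J=J_1\oplus J_2$ it is the condition in \cite[Theorem~5.7]{Ba}, by \eqref{sum}
applied in $\sH_1$. Those theorems thus cover exactly the cases in which the
index preserving extensions form a bounded operator interval.

\begin{example}\label{ex3}
Let $J=I$. For $T_1=\binom02$ one has $\kappa=1$ and $d=0$, while
\eqref{minimal} fails. The index is preserved exactly for $|X|\ge3$. For
\[
 T_1=\begin{pmatrix}1&0\\0&-1\\1&1\end{pmatrix}
\]
one has $\kappa=1$ and $D_\pm=\{0\}$. Here every extension has
$\nu_-(I-T^2)=2$.
\end{example}

\section{M.G. Kre\u{\i}n's description for semibounded relations}\label{sec4}

\subsection{The relative negative index}

Let $A$ be a closed semibounded relation in $\sH$. In this section $\ft$, $E_-$,
$\sM$, $s_\pm$, $s$ and $\sR$ refer to $H=A_F$. The negative spectrum of $A_F$ is
arbitrary.

\begin{definition}
The \emph{relative index} $\nu_-(\wt A:A)$ of a selfadjoint extension $\wt A$ of
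$A$ is the negative index of the function
\[
 q[\wh h]=\sup_{m\in\sM}\{(h',h)+2\RE(h',m)+\ft[m]\},\qquad \wh h\in\wt A .
\]
The set of selfadjoint extensions of relative index zero is denoted by $\cE(A)$.
\end{definition}

If $\wt A$ is semibounded, its closed form $\wt\ft$ extends $\ft$, and the
expression in braces is $\wt\ft[h+m]$. The next proposition computes the
relative index and identifies it with the expected counts.

\begin{proposition}\label{relprop}
Let $\wt A$ be a selfadjoint extension of $A$.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\nu_-(\wt A:A)$ is the negative index of $(h',h)-s[h']$ on $\wt A$.
\item If $\nu_-(A)<\infty$, then $\nu_-(\wt A)=\nu_-(A)+\nu_-(\wt A:A)$.
\item Let $(-\delta,0)\subset\rho(A_F)$ for some $\delta>0$, and let $\wt A$ be
semibounded, with negative spectral subspace $\wt\sM$. Then
$\nu_-(\wt A:A)=\dim(\wt\sM\cap\sM^\perp)$.
\end{enumerate}
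\end{proposition}

\begin{proof}
(i) \& (ii) Apply Theorem~\ref{schur} with $\sC=\dom A$, $V=\wt A$, $b\wh h=h'$
and $\fx[\wh h]=(h',h)$. For $\wh f\in A$ one has
\[
 \fq[f\oplus\wh h]=(f'+h',f+h),\qquad \fq^{\sM}[f\oplus\wh h]=q[\wh f+\wh h].
\]
So the left sides of \eqref{schur1} and \eqref{schur2} are $\nu_-(\wt A:A)$ and
$\nu_-(\wt A)$. Moreover, $\nu_-(A_F)=\nu_-(A)$ because $\dom A$ is a core of
$\ft$.

(iii) Let $\wt E_-$ be the orthogonal projection onto $\wt\sM$. The form $\wt\ft$
is bounded on $\wt\sM$, and
$\wt\ft[\wt E_-m]\le\wt\ft[m]\le-\delta\|m\|^2$ for $m\in\sM$. Hence
$\sM'=\wt E_-\sM$ is closed and uniformly $\wt\ft$-negative. Its codimension in
$\wt\sM$ is $\iota=\dim(\wt\sM\cap\sM^\perp)$. If $q[\wh h]<0$, then
$\wt E_-(h+m)\ne0$ for all $m\in\sM$, that is, $\wt E_-h\notin\sM'$. This gives
$\nu_-(\wt A:A)\le\iota$. On the other hand, by the Riesz theorem the
$\wt\ft$-orthogonal companion $\sL$ of $\sM'$ in $\wt\sM$ is a complement of
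$\sM'$. It lies in $\dom\wt A$ and is $\wt\ft$-orthogonal to $\sM$. Thus
$q[\wh h]=\wt\ft[h]<0$ whenever $\wh h\in\wt A$ and $h\in\sL\setminus\{0\}$,
which gives the reverse inequality.
\end{proof}

We now use the Birman--Vishik parametrization; see \cite{Bi,BHS}. Fix $a>0$ with
$a>-\mu(A)$, and put $\sN=\ker(A^*+a)=\ran(A+a)^\perp$ and $R_F=(A_F+a)^{-1}$.
Each $\wh h\in A^*$ has a unique decomposition
\[
 \wh h=\{u,u'\}+\{\phi,-a\phi\},\qquad \{u,u'\}\in A_F,\quad \phi\in\sN .
\]
Put $\phi'=P_\sN(u'+au)$. The map $\wh h\mapsto\{\phi,\phi'\}$ sends $A^*$ onto
$\sN^2$ and has kernel $A$. The selfadjoint extensions of $A$ are the preimages
$A_\Theta$ of the selfadjoint relations $\Theta$ in $\sN$, and
\begin{equation}\label{resolvent}
 (A_\Theta+a)^{-1}=R_F+\Theta^{-1}P_\sN .
\end{equation}
The extension $A_F$ corresponds to $\Theta=\{0\}\times\sN$. Define
\[
 \Lambda[\phi]=a\|\phi\|^2+a^2s[\phi]\quad(\phi\in\sN),\qquad
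 \sN_0=\{\phi\in\sN:s_-[\phi]<\infty\}.
\]

\begin{theorem}\label{indexthm}
Let $A$ be a closed semibounded relation.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\nu_-(A_\Theta:A)$ is the negative index of $(\phi',\phi)-\Lambda[\phi]$
on $\Theta$.
\item An integer $j\ge0$ is the relative index of some selfadjoint extension if
and only if $j\le\dim\sN_0$.
\item $\cE(A)=\{A_F\}$ if and only if $s_-[\phi]<\infty=s_+[\phi]$ for every
nonzero $\phi\in\sN$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $u'\in\sR$, each of $s_\pm[h']$ is finite exactly when the
corresponding $s_\pm[\phi]$ is. Let $\wh g=\{v,v'\}+\{\psi,-a\psi\}$ be a second
element of $A^*$ and assume that $h',g'\in\sR$. By \eqref{sid},
\begin{align*}
 s[h',g']&=(u,v')-a(u,\psi)-a(\phi,v)+a^2s[\phi,\psi],\\
 (h',g)&=(u',v)+(u',\psi)-a(\phi,v)-a(\phi,\psi).
\end{align*}
Subtraction gives
\begin{equation}\label{green}
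 (h',g)-s[h',g']=(\phi',\psi)-\Lambda[\phi,\psi].
\end{equation}
For $\wh g=\wh h\in A_\Theta$ this identity remains true when $h'\notin\sR$,
since both sides are then infinite with the same sign. Now use
Proposition~\ref{relprop}\,(i).

(ii) On a subspace of $\Theta$ where the function in (i) is negative, the map
$\{\phi,\phi'\}\mapsto\phi$ is injective and has values in $\sN_0$. This proves
necessity. For a closed subspace $\sL\subset\sN$ and a real $\theta$ let
\[
 \Theta(\sL,\theta)=\{\{\phi,\theta\phi+\psi\}:\phi\in\sL,\ \psi\in\sN\ominus\sL\}.
\]
The corresponding relative index is the negative index of
$\theta\|\phi\|^2-\Lambda[\phi]$ on $\sL$. If $s_-$ is bounded on $\sL$, this is
$\dim\sL$ for all sufficiently negative $\theta$. Take $\sL\subset\sN_0$ of
dimension $j$.

(iii) The condition says that $\Lambda=+\infty$ on $\sN\setminus\{0\}$. In that
case (i) forces $\dom\Theta=\{0\}$ for $A_\Theta\in\cE(A)$. If
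$\Lambda[\phi]<+\infty$ for a unit vector $\phi$, then every
$\Theta(\mathbb C\phi,\theta)$ with $\theta\ge\Lambda[\phi]$ gives an element of
$\cE(A)$ other than $A_F$.
\end{proof}

Part (iii) is Kre\u{\i}n's uniqueness criterion in the present setting. For
$\nu_-(A)<\infty$ it reduces to $\sN\cap\ran|A_F|^{1/2}=\{0\}$.

\subsection{Existence of the Kre\u{\i}n--von Neumann extension}

\begin{theorem}\label{Kreinthm}
For a closed semibounded relation $A$ the following are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\alph{enumi})}
\item $E_-\sN\subset\ran|A_F|^{1/2}$;
\item $\cE(A)=\{A_\Theta:\Theta\ge\Theta_K\}$ for some semibounded selfadjoint
relation $\Theta_K$ in $\sN$.
\end{enumerate}
Neither these conditions nor the extension $A_K:=A_{\Theta_K}$ depend on $a$.
Moreover:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item The set $\cE(A)$ has a common lower bound if and only if {\rm(a)} holds and
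$A_K$ is semibounded. In this case $\cE(A)$ consists of all selfadjoint
relations $\wt A$ with $A_K\le\wt A\le A_F$. For every semibounded selfadjoint
extension $\wt A$ and every $a>\max\{0,-\mu(A_K),-\mu(\wt A)\}$,
\begin{equation}\label{resindex}
 \nu_-(\wt A:A)=\nu_-\bigl((A_K+a)^{-1}-(\wt A+a)^{-1}\bigr).
\end{equation}
\item If $(-\delta,0)\subset\rho(A_F)$ for some $\delta>0$, then {\rm(a)} holds,
$A_K^{-1}=(A^{-1})_F$, and a selfadjoint extension $\wt A$ belongs to $\cE(A)$
if and only if $A_F^{-1}\le\wt A^{-1}\le A_K^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) says that $s_-$ is finite on $\sN$. Equivalently, $s_-$ is finite
on $\ran A^*$, and this does not involve $a$. If (a) fails, there is a unit
vector $\phi\in\sN$ with $\Lambda[\phi]=-\infty$. Then
$\Theta(\mathbb C\phi,\theta)$ gives an element of $\cE(A)$ for every real
$\theta$, so (b) fails.

If (a) holds, the closed operator $|A_F|^{-1/2}E_-\uphar\sN$ is everywhere
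defined. Hence $s_-$ is bounded on $\sN$. Since $s_+$ is lower semicontinuous,
$\Lambda$ is a closed semibounded form. Let $\Theta_K$ be the associated
relation. Then (b) follows from Theorem~\ref{indexthm}\,(i) and \eqref{order}.
By \eqref{green} and the first representation theorem,
\begin{equation}\label{AK}
 A_K=\{\wh h\in A^*:\ h'\in\sR,\ (h',g)=s[h',g']
 \text{ for all }\wh g\in A^*\text{ with }g'\in\sR\},
\end{equation}
which does not involve $a$ either.

(i) Suppose that $\cE(A)$ has a common lower bound, and choose $-a$ below it. By
\eqref{resolvent} and the maximality of $A_F$, all parameters $\Theta$ of
elements of $\cE(A)$ are nonnegative. The first paragraph of the proof shows
that (a) holds, and $A_K\in\cE(A)$ is semibounded.

Conversely, assume (a), let $A_K$ be semibounded, and choose $a>-\mu(A_K)$. By
\eqref{resolvent} the relation $\Delta=\Theta_K^{-1}$ is a bounded nonnegative
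operator in $\sN$. Hence $\Theta\ge\Theta_K$ is equivalent to
$0\le\Theta^{-1}\le\Delta$, that is, to
\[
 R_F\le(A_\Theta+a)^{-1}\le(A_K+a)^{-1}.
\]
If a selfadjoint relation has its resolvent between these two bounds, then that
resolvent agrees with $R_F$ on $\sN^\perp$, so the relation extends $A$. This
proves the description of $\cE(A)$.

Now let $\wt A=A_\Theta$ with $\mu(\wt A)>-a$. Then $\Xi=\Theta^{-1}$ is bounded
and nonnegative, and $\Theta=\{\{\Xi g,g\}:g\in\sN\}$. On $\sN\oplus\sN$ the form
\[
 (\Delta x,x)+2\RE(\Xi g,x)+(\Xi g,g)=((\Delta-\Xi)x,x)+(\Xi(x+g),x+g)
\]
has negative index $\nu_-(\Delta-\Xi)$. Since $\Lambda$ is the form of
$\Delta^{-1}$, formula \eqref{schur2} with $H=\Delta$ shows that this is also the
negative index of $(\Xi g,g)-\Lambda[\Xi g]$. Theorem~\ref{indexthm}\,(i) gives
\eqref{resindex}.

(ii) Here $s_-$ is bounded, so (a) holds, and $s$ is the closed semibounded form
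of $A_F^{-1}$. The form of $A^{-1}$ is a restriction of $s$. Let
$\{h',h\}\in(A^{-1})_F$. Then $\wh h\in A^*$, $h'\in\sR$, and there are
$\wh f_k\in A$ with $f_k'\to h'$ in the form norm of $s$. For $\wh g$ as in
\eqref{AK}, the identity \eqref{sid} gives
\[
 s[h',g']=\lim s[f_k',g']=\lim(f_k,g')=\lim(f_k',g)=(h',g).
\]
Thus $(A^{-1})_F\subset A_K^{-1}$, and equality follows from selfadjointness. By
Proposition~\ref{relprop}\,(i) and \eqref{order}, $\wt A\in\cE(A)$ if and only if
$\wt A^{-1}\ge A_F^{-1}$. In that case $\wt A^{-1}\le(A^{-1})_F$ holds by the
maximality of the Friedrichs extension.
\end{proof}

\begin{corollary}\label{finitecor}
Let $A$ be any closed symmetric relation with $\kappa=\nu_-(A)<\infty$. Then $A$
and $A_K=((A^{-1})_F)^{-1}$ are semibounded, and the selfadjoint extensions of
index $\kappa$ are exactly the selfadjoint relations with $A_K\le\wt A\le A_F$.
For a semibounded selfadjoint extension, $\nu_-(\wt A)-\kappa$ is the right side
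of \eqref{resindex}. The indices of all selfadjoint extensions are the numbers
$\kappa+j$ with $0\le j\le\dim\sN$.
\end{corollary}

\begin{proof}
Choose $\wh e_1,\dots,\wh e_\kappa\in A$ with $(e_i',e_j)=-\delta_{ij}$. For
$\wh f\in A$ the vector $\wh f+\sum_i(f,e_i')\wh e_i$ is orthogonal to each
$\wh e_i$ in the form of $A$, and is therefore nonnegative. This means that
$(f',f)\ge-\sum_i|(f,e_i')|^2$, so $A$ is semibounded. Since
$\nu_-(A_F)=\kappa$, Theorem~\ref{Kreinthm}\,(ii) applies. By
Proposition~\ref{relprop}\,(ii) one has $\nu_-(A_K)=\kappa$, so $A_K$ is
semibounded and Theorem~\ref{Kreinthm}\,(i) applies too. Finally, $s_-$ is
bounded, so the proof of Theorem~\ref{indexthm}\,(ii) gives every
$j\le\dim\sN$, finite or not.
\end{proof}

\begin{remark}
The interval in Corollary~\ref{finitecor} can also be deduced from
\cite[Theorem~6.5]{BH} by a change of scale. The minimality condition for $tA$,
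$t>0$, asks that $t(f',f)+t^2\|Pf'\|^2$ have $\kappa$ negative squares, where $P$
is the orthogonal projection onto $\ker(tA^*+I)$. This holds for small $t$. The
argument is not available for an infinite index. Nor does it apply to the
bounded problem, where Example~\ref{ex3} shows a real obstruction.
\end{remark}

\begin{example}
Let $\sH=L^2(-1,0)\oplus\mathbb C$, let $\beta>-1/2$, and define $A$ on
$L^2(-1,0)$ by $Af=tf\oplus\int_{-1}^0|t|^\beta f(t)\,dt$. Here $A_F$ has no gap.
The other selfadjoint extensions are the block operators $A_x$ with second
diagonal entry $x\in\mathbb R$. For $h=f\oplus y$ and $h'=A_xh$,
\[
 (h',h)-s[h']=\Bigl(x+\int_{-1}^0|t|^{2\beta-1}dt\Bigr)|y|^2 .
\]
If $\beta>0$, then (a) holds and $A_x\in\cE(A)$ exactly for $x\ge-1/(2\beta)$. If
$\beta\le0$, every $A_x$ belongs to $\cE(A)$ and there is no smallest element.
For $0<\beta\le1/2$ the operator $A_K$ is nonpositive and injective. So the
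formula in Proposition~\ref{relprop}\,(iii) is false without the gap, and the
relative index is then not a count of spectral projections.

A gap does not force $A_K$ to be semibounded. For the orthogonal sum of the
columns $\binom{-1}{k}$, $k\ge1$, the operator part of $A_F$ is $-I$, while $A_K$
is the orthogonal sum of the matrices
$\left(\begin{smallmatrix}-1&k\\k&-k^2\end{smallmatrix}\right)$.
\end{example}

\section{Bounded extensions of quasi-contractions in a Kre\u{\i}n space}
\label{sec5}

Return to the quasi-contraction $T_1$ in \eqref{kappa}, now with an arbitrary
$J$. The indices $\nu_-[I\pm T]$ may be infinite, so the method of
Section~\ref{sec3} does not apply. It is replaced by Corollary~\ref{finitecor}
and the following lemma.

\subsection{Invertible elements of an operator interval}

\begin{lemma}\label{invlemma}
Let $C=C^*$ and $\Delta\ge0$ be bounded operators in $\sH$. There is an operator
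$\Xi$ with $0\le\Xi\le\Delta$ and $0\in\rho(C-\Xi)$ if and only if
$\ran C+\ran\Delta=\sH$.
\end{lemma}

\begin{proof}
The range condition fails exactly when there are unit vectors $x_k$ with
$Cx_k\to0$ and $\Delta x_k\to0$. In that case $\Xi x_k\to0$ for every
$0\le\Xi\le\Delta$, and $C-\Xi$ is not invertible.

Assume the range condition. Put $B=(\Delta/2)^{1/2}$ and $W=C-B^2+iB^2$. If
$Wx_k\to0$ or $W^*x_k\to0$ for unit vectors $x_k$, then taking imaginary parts
gives $Bx_k\to0$, and hence $Cx_k\to0$. This is impossible, so $W$ is invertible.
The operator $K=BW^{-1}B$ satisfies
\[
 K-K^*=-2iKK^*=-2iK^*K .
\]
It is therefore normal, and its spectrum lies on the circle $\IM k=-|k|^2$. This
circle consists of $0$ and the points $k=1/(x+i)$, $x\in\mathbb R$. Let
$Z=\sign(\RE K)$, with $\sign0=1$. At $k=1/(x+i)$ one has
\[
 |1+(\sign x-i)k|=\frac{|x|+1}{|x+i|}\ge1,
\]
and at $k=0$ the left side is $1$. By the spectral theorem $I+(Z-i)K$ is
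invertible. For bounded $U,V$ the operators $I+UV$ and $I+VU$ are invertible
together, so
\[
 C-B(I-Z)B=W\bigl(I+W^{-1}B(Z-i)B\bigr)
\]
is invertible. The operator $\Xi=B(I-Z)B$ satisfies $0\le\Xi\le2B^2=\Delta$.
\end{proof}

\subsection{The range of the negative index}

For a relation $T$ define the Cayley transform
\[
 \cC(T)=\{\{g+g',J(g-g')\}:\{g,g'\}\in T\}.
\]
It maps the closed symmetric (selfadjoint) relations in the Kre\u{\i}n space
bijectively onto the closed symmetric (selfadjoint) relations in the Hilbert
space. If $T$ is symmetric and $\{f,f'\}\in\cC(T)$ corresponds to $\{g,g'\}$, then
\begin{equation}\label{cayley}
 (f',f)=[g,g]-[g',g'],\qquad f'+Jf=2Jg .
\end{equation}
In particular $A=\cC(T_1)$ has $\nu_-(A)=\kappa$. So Corollary~\ref{finitecor}
provides the selfadjoint relations
\[
 T_m=\cC^{-1}(A_F),\qquad T_M=\cC^{-1}(A_K).
\]
As before, an extension of $T_1$ is required to be a bounded operator on $\sH$.

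\begin{theorem}\label{Kreinspace}
Let $T_1$ be a quasi-contraction of index $\kappa$ in a Kre\u{\i}n space, and put
\[
 n=\codim\dom T_1,\qquad d=\codim(\dom T_m+\dom T_M).
\]
The values of $\nu_-[I-T^2]$ on the extensions $T$ of $T_1$ are exactly the
numbers $\kappa+j$ with $d\le j\le n$. In particular, an extension of index
$\kappa$ exists if and only if $\dom T_m+\dom T_M=\sH$. The extensions of index
$\kappa$ are
\[
 T=-I+2(\wt A+J)^{-1}J,\qquad A_K\le\wt A\le A_F,\quad 0\in\rho(\wt A+J).
\]
\end{theorem}

\begin{proof}
Extensions exist, since the column $JT_1$ can be completed to a selfadjoint block
operator by any second diagonal entry. Each of them has index at most
$\kappa+n$. Also $d\le n$, because $\dom T_1\subset\dom T_m$. By the closed graph
theorem a selfadjoint relation $T$ is a bounded operator on $\sH$ if and only if
$\dom T=\sH$. By \eqref{cayley} this means that $0\in\rho(\cC(T)+J)$. The last
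assertion of the theorem now follows from Corollary~\ref{finitecor}.

Choose $a>\max\{1,-\mu(A_K)\}$ and put
\[
 Q=aI-J,\qquad C=Q^{-1}-R_F,\qquad \Delta=(A_K+a)^{-1}-R_F .
\]
The number $\dim(\wt A/A)$ is the same for all selfadjoint $\wt A\supset A$.
Computing it for $A_F$ and for the transform of a bounded extension gives
$\dim\sN=n$. By \eqref{resolvent}, the selfadjoint $\wt A\supset A$ with
$\mu(\wt A)>-a$ are given by $(\wt A+a)^{-1}=R_F+\Xi$, where $\Xi\ge0$ is bounded
and vanishes on $\sN^\perp$. For $T=\cC^{-1}(\wt A)$, Corollary~\ref{finitecor}
and \eqref{cayley} give
\begin{equation}\label{two}
 \nu_-(\wt A)=\kappa+\nu_-(\Delta-\Xi),\qquad
 J\dom T=\ran(\wt A+J)=Q\ran(C-\Xi).
\end{equation}
Hence $T$ is an extension if and only if $0\in\rho(C-\Xi)$. Taking $\Xi=0$ and
$\Xi=\Delta$ in \eqref{two} shows that
\[
 d=\codim(\ran C+\ran\Delta).
\]

Let $T$ be an extension of finite index $\kappa+j$. Then $\cC(T)$ is semibounded.
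Since $d$ does not depend on $a$, we may increase $a$ so that \eqref{two}
applies. The negative part $F\ge0$ of $\Delta-\Xi$ has rank $j$, and
$0\le\Xi\le\Delta+F$. Lemma~\ref{invlemma} gives
$\ran C+\ran(\Delta+F)=\sH$, and so $d\le j$. This also settles the case
$d=\infty$.

Now let $d<\infty$ and $d\le j\le n$. The operator range $\ran C+\ran\Delta$ is
then closed, and its orthogonal complement $\sD=\ker C\cap\ker\Delta$ has
dimension $d$. The projection $P_\sN$ is injective on $\sD$. Indeed, let
$x\in\sD\cap\sN^\perp$ and write $x=f'+af$ with $\wh f\in A$. Then $R_Fx=f$, and
$Cx=0$ gives $x=Qf$, that is, $f'+Jf=0$. By \eqref{cayley}, $g=0$. Since $T_1$ is
an operator, $\wh f=0$ and $x=0$.

Choose a closed subspace $\sL$ of dimension $j$ with
$P_\sN\sD\subset\sL\subset\sN$. Let $F$ be the orthogonal projection onto $\sL$;
it is injective on $\sD$. Fix $t>\|\Delta\|$. We claim that
\begin{equation}\label{onto}
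 \ran(C-tF)+\ran(\Delta+F)=\sH .
\end{equation}
Otherwise there are unit vectors $x_k$ with $(C-tF)x_k\to0$ and
$(\Delta+F)x_k\to0$. Since $\Delta,F\ge0$, it follows that $\Delta x_k$, $Fx_k$
and $Cx_k$ all tend to zero. As $\ran C+\ran\Delta$ is closed, the distance from
$x_k$ to $\sD$ tends to zero. A subsequence then converges to a unit vector
$x\in\sD$ with $Fx=0$, which is a contradiction.

By \eqref{onto} and Lemma~\ref{invlemma} there is $\Xi'$ with
$0\le\Xi'\le\Delta+F$ such that $C-tF-\Xi'$ is invertible. The operator
$\Xi=tF+\Xi'$ is nonnegative and vanishes on $\sN^\perp$, so it defines an
extension $T$. Finally,
\[
 -(t+1)F\le\Delta-\Xi\le\Delta-tF .
\]
The first inequality gives $\nu_-(\Delta-\Xi)\le j$. The second shows that
$\Delta-\Xi$ is negative definite on $\sL$. By \eqref{two},
$\nu_-[I-T^2]=\kappa+j$.
\end{proof}

In a Pontryagin space the numbers $d$ in Theorems~\ref{hexagon}
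and~\ref{Kreinspace} coincide, since both are the excess of the least index over
$\kappa$. They are then finite. In a Kre\u{\i}n space $d$ can be infinite even
for $\kappa=0$. To see this, take the second operator of Example~\ref{ex3} with
$J=-I$. It has $\kappa=0$. By strict interlacing each of its extensions has
exactly one eigenvalue in $(-1,1)$, so $d=1$. For an infinite orthogonal sum of
copies, $T_m$ and $T_M$ are the corresponding orthogonal sums, and $d=\infty$.
This is a symmetric contraction in a Kre\u{\i}n space which has no bounded
selfadjoint extension of finite index.

\end{document}
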